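\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\AND{\quad\text{and}\quad}
\newcommand\Bb{\mathsf{B}}
\newcommand\Cb{\mathcal{C}}
\newcommand\de{\delta}
\newcommand\ep{\varepsilon}
\newcommand\Ex{\mathsf{E}}
\newcommand\Ff{\mathcal{F}}
\newcommand\Gg{\mathcal{G}}
\newcommand\Hh{\mathsf{H}}
\newcommand\lb{\boldsymbol{\ell}}
\newcommand\Mm{\mathcal{M}}
\newcommand\N{\mathbb N}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\Qq{\mathsf{Q}}
\newcommand\R{\mathbb R}
\newcommand\supp{\operatorname{\sf supp}}
\newcommand\tb{\mathbf{t}}
\newcommand\uno{\mathbf{1}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\Xx{\mathsf{X}}

\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
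\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}

\begin{document}
\title[Critical random Lipschitz mappings]
{On unique ergodicity of random Lipschitz mappings in the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J05; 37A40, 37H12, 60G50}
\keywords{stochastic dynamical system, Lipschitz mapping, critical case,
invariant measure, ratio ergodic theorem, local contractivity}

\begin{abstract}
We iterate i.i.d.\ Lipschitz mappings of a complete separable metric space
whose Lipschitz constants are log-centered and non-degenerate. Under second
logarithmic moment conditions, and no other hypothesis, there is a unique
invariant measure $\nu$ that is finite on bounded sets, up to a constant factor,
and the ratio ergodic theorem holds from every starting point.
The $\nu$-measure of the ball of radius $r$ is $(\kappa+o(1))\log r$, and the
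system is locally contractive when $\kappa>0$. With moments of any order less
than two, uniqueness can fail although all trajectories keep returning to a
compact set.
\end{abstract}

\maketitle
\baselineskip 15pt

\section{Introduction}\label{sect:intro}

Markov chains obtained by composing independent random mappings were studied by
{\sc Dubins and Freedman~\cite{DuFr}}; the survey of
{\sc Diaconis and Freedman~\cite{DiFr}} describes their many uses.

Let $(\Xx,d)$ be a complete separable metric space with a reference point $o$.
Write $|x|=d(x,o)$ and $\Bb(r)=\{x:|x|\le r\}$. Let $(F_n,A_n,B_n)_{n\ge1}$ be
i.i.d., where $A_n>0$ and $B_n\ge0$ are real and $F_n:\Xx\to\Xx$ satisfies
\begin{equation}\label{eq:lip}
d\bigl(F_n(x),F_n(y)\bigr)\le A_n\,d(x,y)\quad\text{for all }x,y,
\AND |F_n(o)|\le B_n\,.
\end{equation}
The associated \emph{stochastic dynamical system} (SDS) is the Markov chain
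$X_0^x=x$, $X_n^x=F_n(X_{n-1}^x)$, with transition operator
$P\varphi(x)=\Ex\,\varphi(X_1^x)$. By an \emph{invariant measure} we always mean
a non-zero Borel measure $\nu$, finite on bounded sets, such that $\nu P=\nu$.
When $\Xx$ is proper (closed balls are compact), these are the invariant Radon
measures. Uniqueness is understood up to a constant factor.

If $\Ex(\log A_1)<0$ and $\Ex(\log^+B_1)<\infty$, there is a unique invariant
probability measure, whatever the space and the mappings may be; see
{\sc Elton~\cite{Elt}}. We look for a theorem of the same generality in the
\emph{critical case}
\begin{equation}\label{eq:crit}
\Ex(\log A_1)=0\,,\quad 0<\sigma^2=\Ex\bigl((\log A_1)^2\bigr)<\infty\,,\quad
\Ex\bigl((\log^+B_1)^2\bigr)<\infty\,.
\end{equation}
Here the products $A_1\cdots A_n$ oscillate between $0$ and $\infty$, and
invariant measures are often infinite.

For the affine mappings $A_nx+B_n$ of the line, uniqueness was proved by
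{\sc Babillot, Bougerol and Elie~\cite{BBE}}, with moments of order $2+\ep$;
see {\sc Brofferio~\cite{Br}} and {\sc Alsmeyer and Iksanov~\cite{AlIk}} for
weaker conditions. The reason is \emph{local contractivity}: for bounded $K$,
$$
\uno_K(X_n^x)\,\sup_{y\in K}d(X_n^x,X_n^y)\to0\quad\text{almost surely.}
$$
{\sc Benda~\cite{Be}} showed that on a proper space this property, together with
recurrence, always yields uniqueness. His theory was applied to reflected random
walk by {\sc Peign\'e and Woess~\cite{PW0}, \cite{PW1}}. Local contractivity has
since been verified for a class of mappings of the half-line by
{\sc Brofferio and Buraczewski~\cite{BrBu}}, and for affine recursions with
random matrices by {\sc Brofferio, Peign\'e and Pham~\cite{BPP}} and
{\sc Aoun, Brofferio and Peign\'e~\cite{ABP}}. (The matrix models are critical in
the sense of the Lyapunov exponent, and in general do not fall under
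\eqref{eq:crit}.)

However, \eqref{eq:crit} does not imply local contractivity. On $\{0,1\}^{\N}$
with its dyadic metric, let $F_n$ delete the first symbol with probability $1/2$,
and prefix a random symbol otherwise. The trajectories of $000\dots$ and
$111\dots$ are then at maximal distance infinitely often. General critical
systems were taken up by {\sc Peign\'e and Woess~\cite{PW2}}, for proper spaces.
They introduced the \emph{hyperbolic extension} $(X_n^x\,,A_1\cdots A_n)$, which
is either transient or conservative. In the first case they proved local
contractivity, and hence uniqueness. In the second they obtained uniqueness
under an additional contraction hypothesis on the mappings.

The main result of this paper, Theorem \ref{thm:main}, says that
\emph{\eqref{eq:lip} and \eqref{eq:crit} alone imply existence and uniqueness of
the invariant measure $\nu$}. Moreover, the system is ergodic, and for
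\emph{every} starting point $x$,
$$
\frac{\sum_{k<n}\varphi(X_k^x)}{\sum_{k<n}\psi(X_k^x)}\to
\frac{\nu(\varphi)}{\nu(\psi)}\quad\text{almost surely,}
$$
where $\varphi,\psi$ are bounded continuous functions with bounded support and
$\nu(\psi)>0$. Local compactness is not needed. For example, the theorem covers
$X_n=A_nG_n(X_{n-1})+V_n$ with random non-expansive mappings $G_n$ of a separable
Banach space. In such spaces even the usual source of existence, a theorem of
{\sc Lin~\cite{Lin}}, is not available.

We also show, in Theorem \ref{thm:kappa}, that the finite limit
$\kappa=\lim_r\nu\bigl(\Bb(r)\bigr)/\log r$ always exists and decides the above
alternative. If $\kappa>0$, the SDS is locally contractive, and its occupation
times are of order $\sqrt n$, with a half-normal limit law. If $\kappa=0$, they
are of larger order, and the extension is conservative and ergodic. It follows
that the reflected affine recursion $X_n=|A_nX_{n-1}-B_n|$ is locally contractive
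whenever it has no bounded invariant set (Corollary \ref{cor:linear}).
The exponent $2$ in \eqref{eq:crit} is optimal: in \S\ref{sect:sharp} we construct
systems with moments of order $2-\ep$ that return infinitely often to a compact
set and have two mutually singular invariant measures.

The proof rests on a counting argument in \S\ref{sect:returns}. It shows that
most visits to a ball are preceded, a bounded number of visits earlier, by one at
which $A_1\cdots A_n$ was much larger. This gives existence. After computing the
growth of invariant measures in \S\ref{sect:growth}, we prove uniqueness in
\S\ref{sect:trans} and \S\ref{sect:cons}. The division into two cases is that of
\cite{PW2}. In the conservative case, the counting argument leads to a Liouville
property that takes the place of local contractivity. The standard results that
we use are stated in the Appendix.

\section{The process of returns}\label{sect:returns}

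Up to the end of \S\ref{sect:main} we assume \eqref{eq:lip} and \eqref{eq:crit}.
We work on a product space $(\Omega,\Prob)$ with shift $\theta$ and natural
filtration $(\Ff_n)$. The triple $(F_n,A_n,B_n)$ is a function of the $n$-th
coordinate, and $F_n(x)$ is jointly measurable. Let $\Cb$ be the space of bounded
continuous functions on $\Xx$ with bounded support. Convergence of measures
refers to test functions in $\Cb$.

Set $\xi_n=\log A_n$, $S_n=\xi_1+\dots+\xi_n$ and
$X_{m,n}^x=F_n\circ\dots\circ F_{m+1}(x)$. Then
\begin{equation}\label{eq:contr}
d(X_{m,n}^x\,,X_{m,n}^y)\le e^{S_n-S_m}\,d(x,y)\,.
\end{equation}
The affine recursion $Y_0^y=y\ge0$, $Y_n^y=A_nY_{n-1}^y+B_n$ dominates the SDS:
if $|x|\le y$ then $|X_n^x|\le Y_n^y$ for all $n$. The moment condition on $B_1$
enters through the decreasing function
$$
p(z)=\Ex\log\Bigl(1+\frac{1+B_1}{A_1}\,e^{-z}\Bigr)\,,\quad z\ge0\,.
$$
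It is finite and integrable, because
$\int_0^\infty\log(1+ce^{-z})\,dz\le(1+\log^+c)^2$.

Let $\lb(0)=0$ and $\lb(j+1)=\inf\{n>\lb(j):S_n<S_{\lb(j)}\}$ be the descending
ladder epochs. Then
$Y_{\lb(j)}^y=\bar A_j\,Y_{\lb(j-1)}^y+\bar B_j$ with i.i.d.\ pairs
$(\bar A_j,\bar B_j)$, where
$$
\bar A_1=e^{S_{\lb(1)}}<1\AND
\bar B_1=\sum_{k=1}^{\lb(1)}B_k\,e^{S_{\lb(1)}-S_k}\,.
$$
The first lemma follows the method of {\sc Elie~\cite{El}}. We include the proof
since we only assume second moments.

\begin{lem}\label{lem:ladder}
{\rm(a)} $\log\bar A_1$ and $\log(1+\bar B_1)$ are integrable.\\
{\rm(b)} There is $r_0>0$ such that for each $y$, almost surely $Y_n^y\le r_0$
infinitely often. For each $r\ge r_0$,
$$
c_r=\sup_{y\le r}\Ex\bigl(\inf\{j\ge1:Y_{\lb(j)}^y\le r\}\bigr)<\infty\,.
$$
\end{lem}

\begin{proof}
(a) Both $-\log\bar A_1$ and $\log(1+\bar B_1)$ are bounded by
$$
\sum_{k=1}^{\lb(1)}\log\Bigl(1+\frac{1+B_k}{A_k}\,e^{-S_{k-1}}\Bigr)\,.
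$$
This sum has expectation
$\sum_{k\ge0}\Ex\bigl(p(S_k)\,;\,\lb(1)>k\bigr)=\int p\,d\,\mathcal U$. By the
duality lemma \cite[\S XII.2]{Fe}, $\mathcal U$ is the renewal measure of the
non-strictly ascending ladder heights. It is uniformly bounded on intervals of
length $1$, so that the integral is finite.

(b) The difference $\log(1+\bar A_1y+\bar B_1)-\log(1+y)$ lies between
$\log\bar A_1$ and $\log(1+\bar B_1)$, and tends to $\log\bar A_1$ as
$y\to\infty$. Hence there are $r_0,\ep>0$ such that its expectation is at most
$-\ep$ for $y>r_0$. By optional stopping, the mean number of ladder steps needed
to enter $[0,r_0]$ from $y$ is at most $\ep^{-1}\log(1+y)$. Both statements
follow.
\end{proof}

From now on $K=\Bb(r_0)$. Every $(X_n^x)$ visits $K$ infinitely often, almost
surely. Fix $a>0$ with $\Prob[\xi_1\le-a]>0$. For given $r\ge r_0$, let
$$
\tau=\inf\{n\ge1:S_n>-a\}\AND W=\#\{n:1\le n<\tau\,,\;Y_n^r\le r\}\,.
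$$
Both are almost surely finite.

\begin{lem}\label{lem:W}
$\Ex(W)=\infty$.
\end{lem}

\begin{proof}
The variable $J=\min\{j:\lb(j)\ge\tau\}$ is a stopping time for $(\Ff_{\lb(j)})$.
Suppose that $\Ex(J)<\infty$. Then $S_{\lb(J)}$ is integrable by Wald's identity,
and it is a lower bound for the martingale $(S_{n\wedge\tau})$. Fatou's lemma gives
$$
\Ex(S_\tau\,;\,S_1\le-a)\le\Ex(S_1\,;\,S_1\le-a)\,,
$$
which contradicts $S_\tau>-a$. Thus $\Ex(J)=\infty$.

Let $0=j_0<j_1<\dots$ be the indices $j$ with $Y_{\lb(j)}^r\le r$. Then
$J\le\sum_i(j_{i+1}-j_i)\,\uno_{[j_i<J]}\,$, and $j_i<J$ means that
$\lb(j_i)<\tau$. The strong Markov property yields
$\Ex(J)\le c_r\bigl(1+\Ex(W)\bigr)$.
\end{proof}

Given $x$ and $r\ge r_0$, let $\tb(0)<\tb(1)<\dots$ be the times $n\ge0$ with
$X_n^x\in\Bb(r)$, and $\Gg_i=\Ff_{\tb(i)}$. We call $(X_{\tb(i)}^x)$ the
\emph{process of returns} to $\Bb(r)$. For $h>0$ and $k\in\N=\{1,2,\dots\}$, we
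say that the index $i$ is \emph{$(h,k)$-low} if
\begin{equation}\label{eq:low}
S_{\tb(j)}-S_{\tb(i)}\ge h\quad\text{for some $j\ge0$ with }\;i-k\le j<i\,.
\end{equation}
The following estimate is the key to both existence and uniqueness.

\begin{pro}\label{pro:low}
Almost surely, the set of indices that are not $(h,k)$-low has upper density at
most
$$
\de(h,k)=\frac{1+h/a}{\Ex(W\wedge k)}\,.
$$
For each $h$, this tends to $0$ as $k\to\infty$.
\end{pro}

\begin{proof}
Write $i\to j$ if $i<j\le i+k$ and $S_n\le S_{\tb(i)}-a$ for all $n$ with
$\tb(i)<n\le\tb(j)$. Let $W_i=\#\{j:i\to j\}$. It is at most $k$ and
$\Gg_{i+k}$-measurable. By domination,
$W_i\ge(W\wedge k)\circ\theta^{\tb(i)}$, so that
$\Ex(W_i\mid\Gg_i)\ge\Ex(W\wedge k)$. Let $V_i$ be the indicator of the event that
$i$ is not $(h,k)$-low. It is $\Gg_i$-measurable.

Fix $j$, and let $i_1<\dots<i_m$ be the indices $i$ with $V_i=1$ and $i\to j$.
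Then $S_{\tb(i_{l+1})}\le S_{\tb(i_l)}-a$ for each $l<m$, whence
$S_{\tb(i_1)}-S_{\tb(i_m)}\ge(m-1)a$. Since $i_m-i_1<k$ and $i_m$ is not
$(h,k)$-low, we get $m\le1+h/a$. Counting the pairs $i\to j$ in two ways,
$$
\sum_{i<N}V_i\,W_i\le(1+h/a)(N+k)\,.
$$
By (A1) of the Appendix, the left hand side is almost surely at least
$\Ex(W\wedge k)\sum_{i<N}V_i-o(N)$. This proves the bound, and
Lemma \ref{lem:W} gives the last statement.
\end{proof}

Let $\chi(x)=\bigl(1-(|x|-r_0)^+\bigr)^+$. This is a Lipschitz function in $\Cb$
with $\chi\ge\uno_K\,$. As soon as the denominator is positive, define
$$
\nu_n^x=\sum_{k<n}\de_{X_k^x}\Big/\sum_{k<n}\chi(X_k^x)\,.
$$
We construct invariant measures as limits of these occupation measures, as
{\sc Breiman~\cite{Bre}} did on compact spaces.

\begin{pro}\label{pro:exist}
For each $x$, the following holds almost surely. Every subsequence of $(\nu_n^x)$
has a convergent subsequence, and every limit is an invariant measure $\nu$ with
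$\nu(\chi)=1$.
\end{pro}

\begin{proof}
Fix an integer $r\ge r_0$ and consider the returns to $\Bb(r)$.

\emph{Step 1. The masses are bounded.} Choose $k$ such that with probability at
least $1/2$, we have $Y_n^r\le r_0$ for some $n\in\{1,\dots,k\}$. Given $\Gg_i\,$,
one of the next $k$ returns lies in $K$ with probability at least $1/2$. By (A1),
the indices $i$ with $X_{\tb(i)}^x\in K$ have lower density at least $1/(2k)$.
Therefore
\begin{equation}\label{eq:mass}
\limsup_n\nu_n^x\bigl(\Bb(r)\bigr)\le2k\quad\text{almost surely.}
\end{equation}

\emph{Step 2. Tightness.} Let $\ep>0$. Choose $h$ with $re^{-h}<\ep$, and then a
new $k$ with $\de(h,k)<\ep$. Let $\rho$ be the time of the $k$-th return of
$(Y_n^r)$ to $[0,r]$. As $\rho$ is finite and $\Xx$ is complete and separable,
there is a compact set $C$ such that
$$
\Prob[X_n^o\in C\;\text{ for all }n\le\rho]\ge1-\ep/k\,.
$$
Call $j$ \emph{exceptional} if $X_{\tb(j),n}^o\notin C$ for some $n$ with
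$\tb(j)\le n\le\tb(j+k)$. Since $\tb(j+k)-\tb(j)\le\rho\circ\theta^{\tb(j)}$, this
has probability at most $\ep/k$ given $\Gg_j\,$. By (A1), the exceptional indices
have upper density at most $\ep/k$.

Suppose that $i$ is $(h,k)$-low and that none of its $k$ predecessors is
exceptional. With $j$ as in \eqref{eq:low}, we get from \eqref{eq:contr} that
$$
d(X_{\tb(i)}^x\,,C)\le d\bigl(X_{\tb(i)}^x\,,X_{\tb(j),\tb(i)}^o\bigr)
\le re^{-h}<\ep\,.
$$
The remaining indices have upper density at most $2\ep$. After adding finitely
many points to $C$, each of the measures
$\frac1N\sum_{i<N}\de_{X_{\tb(i)}^x}$ thus gives mass at least $1-3\ep$ to the
$\ep$-neighbourhood of $C$. Almost surely this can be done for all rational
$\ep>0$. By completeness of $\Xx$, those measures are tight. Together with
\eqref{eq:mass} and (A3), this proves the first statement.

\emph{Step 3. Invariance.} Choose a countable family of non-negative functions in
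$\Cb$ such that the indicator of each bounded open set is an increasing limit of
its members. By (A2) and \eqref{eq:mass}, almost surely
$\nu_n^x(\varphi)-\nu_n^x(P\varphi)\to0$ for all $\varphi$ in that family. Since
$P\varphi$ is non-negative and continuous, each limit $\nu$ satisfies
$\nu(P\varphi)\le\nu(\varphi)$. By outer regularity, $\nu P\le\nu$. The measure
$\eta=\nu-\nu P$ then satisfies $\sum_n\eta P^n(K)\le\nu(K)<\infty$. On the other
hand, $\sum_nP^n\uno_K=\infty$ everywhere. Hence $\eta=0$.
\end{proof}

\section{The growth of invariant measures}\label{sect:growth}

Let $\nu$ be any invariant measure. The measure $\Prob_\nu=\nu\otimes\Prob$ on
$\Xx\times\Omega$ is preserved by $T(x,\omega)=\bigl(F_1(x),\theta\omega\bigr)$.
Since $K$ is visited infinitely often, $\nu(K)>0$ and $T$ is conservative, see (A4).
Set
$$
z(x)=\log(1+|x|)\AND D(x,\omega)=z\bigl(F_1(x)\bigr)-z(x)-\xi_1\,.
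$$
From $1+|F_1(x)|\le A_1(1+|x|)+1+B_1$ we obtain
\begin{equation}\label{eq:Dplus}
\Ex\,D^+(x,\cdot)\le p\bigl(z(x)\bigr)\,.
\end{equation}
For asymptotically linear recursions on the line, logarithmic growth of $\nu$ is
known from \cite{BrBu}, and a formula like the next one appears in the work of
{\sc Buraczewski~\cite{Bu}}. Here we have no lower bound on $|F_1(x)|$.

\begin{pro}\label{pro:growth}
The function $D$ is $\Prob_\nu$-integrable. With
$\gamma(\nu)=\int D\,d\,\Prob_\nu\,$, we have
$$
\lim_{r\to\infty}\frac{\nu\bigl(\Bb(r)\bigr)}{\log r}
=\frac{2\,\gamma(\nu)}{\sigma^2}\,.
$$
\end{pro}

\begin{proof}
Let $q(u)=\Ex(u-\xi_1)^+-u^+$. This equals $\Ex(\xi_1-u)^+$ for $u\ge0$. Thus $q$
is non-negative, continuous, monotone on each half-line, and
$\int_\R q=\sigma^2/2$. Choose $c,\de>0$ such that $q\ge c$ on $[-\de,\de]$.
For $t\ge0$ let
$$
f_t(x)=\bigl(t-z(x)\bigr)^+\AND
D_t=z\bigl(F_1(x)\bigr)\wedge t-\bigl(z(x)+\xi_1\bigr)\wedge t\,.
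$$
Then $f_t\in\Cb$, the functions $D_t^\pm$ increase to $D^\pm$ as $t\to\infty$, and
\begin{equation}\label{eq:flux}
Pf_t-f_t=q(t-z)-\Ex\,D_t\,.
\end{equation}
The left hand side has $\nu$-integral $0$, and it is non-negative where $z\ge t$.
So its integral over $\{z<t\}$ is non-positive. Take $t=(j+1)\de$ and write
$v_j=\nu\{j\de\le z<(j+1)\de\}$. Using \eqref{eq:Dplus}, we find
$$
c\,v_j\le\sum_{i\le j}p(i\de)\,v_i\,.
$$
Choose $i_0$ with $\sum_{i>i_0}p(i\de)\le c/2$. It follows that
$\max_{j\le n}v_j\le\frac2c\sum_{i\le i_0}p(i\de)v_i$ for all $n$. Thus
\begin{equation}\label{eq:shells}
\sup_jv_j<\infty\,.
\end{equation}
In particular, $\int p(z)\,d\nu$ and $I(t)=\int q(t-z)\,d\nu$ are finite.
Integrating \eqref{eq:flux} over $\Xx$ now gives
$$
0\le I(t)=\int D_t^+\,d\,\Prob_\nu-\int D_t^-\,d\,\Prob_\nu\,.
$$
By \eqref{eq:Dplus} and monotone convergence, $D$ is integrable and
$I(t)\to\gamma(\nu)$. Finally,
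$$
\int_0^LI(t)\,dt=\int_\R q(u)\,\nu\{-u\le z\le L-u\}\,du
=\frac{\sigma^2}{2}\,\nu\{z\le L\}+o(L)\,,
$$
because by \eqref{eq:shells}, the two masses differ by at most a constant times
$1+|u|\wedge L$. Divide by $L$ and let $L\to\infty$.
\end{proof}

By \eqref{eq:contr}, the event
$$
\Omega_\infty=\bigl[(1+|X_n^x|)\,e^{-S_n}\to\infty\bigr]
$$
does not depend on $x$. It is therefore invariant under $\theta$, and has
probability $1$ or $0$. We speak of the \emph{transient case} and the
\emph{conservative case}, respectively. These names refer to the extended process
$(X_n^x\,,S_n)$.

Let $\Qq$ be the normalized restriction of $\Prob_\nu$ to $K\times\Omega$. It is
preserved by the first return map of $T$. In the rest of this section and in
\S\ref{sect:cons}, $\tb(i)$ denotes the times of the visits to $K$.

\begin{pro}\label{pro:altern}
We are in the transient case if and only if $\gamma(\nu)>0$. In the conservative
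case, almost surely $\liminf_n\bigl(|X_n^x|+|S_n|\bigr)<\infty$ for all $x$.
\end{pro}

\begin{proof}
We have $\sum_{k<n}D\circ T^k=z(X_n^x)-z(x)-S_n\,$. By (A4), the limit
\begin{equation}\label{eq:Gamma}
\Gamma=\lim_n\frac{z(X_n^x)-S_n}{\sum_{k<n}\uno_K(X_k^x)}
\end{equation}
exists $\Prob_\nu$-almost everywhere, and $\nu(K)\int\Gamma\,d\Qq=\gamma(\nu)$.
Also, $\Gamma\ge0$, as $S_n<0$ infinitely often. If $\gamma(\nu)>0$ then
$\Gamma>0$ on a set of positive measure, and so $\Prob(\Omega_\infty)=1$.

Let $\gamma(\nu)=0$. Then $S_{\tb(i)}/i\to0$ holds $\Qq$-almost surely. We use a
classical argument on recurrence of cocycles, compare with
{\sc Atkinson~\cite{At}}. Suppose that $|S_{\tb(i)}|\to\infty$ with positive
$\Qq$-probability. Then for some $m$, the event that $|S_{\tb(i)}|>1$ for all
$i\ge m$ has positive probability. Apply Birkhoff's theorem to the first return
map. With positive probability, there is a positive density of indices $j$ such
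that $|S_{\tb(i)}-S_{\tb(j)}|>1$ for all $i\ge j+m$. Keeping every $m$-th of them,
we obtain a set of positive density on which the values $S_{\tb(j)}$ have mutual
distances greater than $1$. This contradicts $S_{\tb(i)}=o(i)$.

Thus there is $x\in K$ for which $\liminf_i|S_{\tb(i)}|<\infty$ almost surely.
This implies $\Prob(\Omega_\infty)=0$, and the last statement follows from
\eqref{eq:contr}.
\end{proof}

\section{The transient case}\label{sect:trans}

This case is handled by the known argument of \cite{BBE} and \cite{Be}, which we
adapt to our spaces.

\begin{pro}\label{pro:trans}
In the transient case, the SDS is locally contractive and its invariant measure is
unique. Almost surely, $\sum_{k<n}\chi(X_k^x)\sim\sum_{k<n}\chi(X_k^o)$ for all $x$.
\end{pro}

\begin{proof}
On $\Omega_\infty\,$, we have $e^{S_n}\to0$ along the visits of any trajectory to
any ball. With \eqref{eq:contr}, this gives local contractivity.

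Let $\varphi$ be Lipschitz and supported in $\Bb(r)$. On $\Omega_\infty\,$, for
each $x$ there are $\ep_n\to0$ such that for large $n$,
$$
|\varphi(X_n^x)-\varphi(X_n^o)|\le\ep_n\,\uno_{\Bb(r+1)}(X_n^o)\,.
$$
In view of \eqref{eq:mass},
$$
\sum_{k<n}\varphi(X_k^x)=\sum_{k<n}\varphi(X_k^o)
+o\Bigl(\sum_{k<n}\chi(X_k^o)\Bigr)\,.
$$
The choice $\varphi=\chi$ gives the last statement. It follows that
$R=\limsup_n\nu_n^x(\varphi)$ almost surely does not depend on $x$. By (A4), every
invariant measure satisfies $\nu(\varphi)=\nu(\chi)\,\Ex(R)$. These integrals
determine $\nu$ up to a factor.
\end{proof}

\section{The conservative case}\label{sect:cons}

Now assume that $\Prob(\Omega_\infty)=0$. Let $\Hh$ be the closed subgroup of $\R$
generated by the support of the law of $\xi_1\,$, and $\mathsf m$ its Haar
measure. In logarithmic coordinates, the hyperbolic extension of \cite{PW2} is
the SDS
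$$
\wh X_n^{x,s}=(X_n^x\,,\,s+S_n)\quad\text{on}\quad\Xx\times\Hh\,.
$$
Let $\wh T$ be the corresponding transformation of $\Xx\times\Hh\times\Omega$. If
$\nu$ is an invariant measure and $\wh\nu=\nu\otimes\mathsf m$, then $\wh T$
preserves $\wh\nu\otimes\Prob$. We use the weight function
$$
\Psi(x,s)=\frac{e^s}{(1+|x|+e^s)^3}\le\frac{e^{-|s|}}{1+|x|}\,.
$$
It is $\wh\nu$-integrable by \eqref{eq:shells}. By Proposition \ref{pro:altern},
almost surely $\sum_n\Psi(\wh X_n^{x,s})=\infty$ for all $(x,s)$. Hence $\wh T$ is
conservative.

Let $\Phi$ be a Lipschitz function with bounded support on $\Xx\times\Hh$, with
respect to the product metric. Define
$$
R(x,s,\omega)=\limsup_n
\frac{\sum_{k<n}\Phi(\wh X_k^{x,s})}{\sum_{k<n}\Psi(\wh X_k^{x,s})}
\AND u(x,s)=\Ex\,R(x,s,\cdot)\,.
$$
Note that these functions do not involve $\nu$.

\begin{lem}\label{lem:equi}
The functions $R$ and $u$ are bounded, and there is a constant $C$ such that
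$$
|u(x,s)-u(y,t)|\le C\min\bigl\{1\,,\;e^{-s}d(x,y)+|s-t|\bigr\}\,.
$$
\end{lem}

\begin{proof}
Let $\rho=e^{-s}d(x,y)+|s-t|$. The function $G=\Phi/\Psi$ is Lipschitz with bounded
support, so that $|G(x,s)-G(y,t)|\le C_1\rho$ for some $C_1\,$. Furthermore
$|\log\Psi(x,s)-\log\Psi(y,t)|\le3\rho$. By \eqref{eq:contr}, the quantity $\rho$
does not increase when both points are moved by the extended SDS. The quotient in
the definition of $R$ is an average of values of $G$ with weights given by $\Psi$.
The quotients for the two starting points are thus bounded by $\|G\|_\infty\,$,
and differ by at most $C_1\rho+\|G\|_\infty(e^{6\rho}-1)$.
\end{proof}

So the starting point in $\Xx$ hardly matters when $s$ is large.
Proposition \ref{pro:low} allows us to carry this information down to all
levels $s$.

\begin{pro}\label{pro:liouville}
For every invariant measure $\nu$, the function $u$ is $\wh\nu$-almost everywhere
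constant.
\end{pro}

\begin{proof}
The function $R$ is $\wh T$-invariant. By Lemma \ref{lem:inv}, it coincides almost
everywhere with $u$. Since $u$ is continuous, we get for $\Prob_\nu$-almost every
$(x,\omega)$ that
\begin{equation}\label{eq:const}
u(X_n^x\,,s+S_n)=u(x,s)\quad\text{for all }n\ge0\text{ and all }s\in\Hh\,.
\end{equation}
Consider the bounded continuous function
$$
\Delta(x,s)=\int_\Hh|u(x,s+t)-u(x,s)|\;\Prob[\xi_1\in dt]\,.
$$
It also has property \eqref{eq:const}. For $\nu$-almost every $x\in K$ and all $s$,
we use \eqref{eq:const} with $n=1$, and then Lemma \ref{lem:equi}, to obtain
$$
\begin{aligned}
\Delta(x,s)&=\Ex\,\bigl|u(x,s+\xi_1)-u\bigl(F_1(x),s+\xi_1\bigr)\bigr|\\
&\le C\,\Ex\min\bigl\{1\,,\;e^{-s}(r_0+A_1r_0+B_1)/A_1\bigr\}=:\ep(s)\,.
\end{aligned}
$$
The function $\ep(s)$ decreases to $0$ as $s\to\infty$.

Fix $s\in\Hh$. Under $\Qq$, all the $X_{\tb(i)}^x$ have the same law, namely the
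normalized restriction of $\nu$ to $K$. If $i$ is $(h,k)$-low and $j$ is as in
\eqref{eq:low}, then $\Qq$-almost surely
$$
\Delta(X_{\tb(i)}^x\,,s)=\Delta\bigl(X_{\tb(j)}^x\,,\,s+S_{\tb(j)}-S_{\tb(i)}\bigr)
\le\ep(s+h)\,.
$$
Average over $i<N$, integrate with respect to $\Qq$, and let $N\to\infty$.
Proposition \ref{pro:low} yields
$$
\frac1{\nu(K)}\int_K\Delta(x,s)\,\nu(dx)\le\ep(s+h)+\|\Delta\|_\infty\,\de(h,k)\,.
$$
Letting first $k\to\infty$ and then $h\to\infty$, we see that the integral
vanishes. By continuity, $\Delta(x,\cdot)\equiv0$ for $\nu$-almost every $x\in K$.
Since trajectories reach $K$ almost surely, \eqref{eq:const} extends this to
$\nu$-almost every $x\in\Xx$.

For such $x$, each point in the support of the law of $\xi_1$ is a period of the
continuous function $u(x,\cdot)$. This function is therefore constant on $\Hh$.
If $x$ and $y$ are two such points, the two constants differ by at most
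$Ce^{-s}d(x,y)$ for every $s\in\Hh$. So they are equal.
\end{proof}

\begin{cor}\label{cor:cons}
In the conservative case, the invariant measure $\nu$ is unique, and $\wh T$ is
ergodic with respect to $\wh\nu\otimes\Prob$.
\end{cor}

\begin{proof}
Let $\nu_1,\nu_2$ be invariant measures. Apply Proposition \ref{pro:liouville} to
$\nu_1+\nu_2\,$, and let $c_\Phi$ be the constant value of $u$. By (A4),
$$
\wh\nu_i(\Phi)=\int u\,\Psi\,d\wh\nu_i=c_\Phi\,\wh\nu_i(\Psi)\,,\quad i=1,2\,.
$$
As $\Phi$ is arbitrary, $\wh\nu_1$ and $\wh\nu_2$ are proportional, and so are
$\nu_1$ and $\nu_2\,$.

By Lemma \ref{lem:inv}, a $\wh T$-invariant set has the form $E\times\Omega$, up
to a null set. Applying (A4) on that set gives
$\int_E\Phi\,d\wh\nu=c_\Phi\int_E\Psi\,d\wh\nu$ for all $\Phi$. Thus
$\uno_E\,\wh\nu$ is a multiple of $\wh\nu$, and $E$ or its complement is null.
\end{proof}

\section{General critical systems}\label{sect:main}

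Putting the two cases together, we arrive at the main theorem.

\begin{thm}\label{thm:main}
Let $\Xx$ be a complete separable metric space, and assume \eqref{eq:lip} and
\eqref{eq:crit}.\\[3pt]
{\rm(a)} There is a non-zero measure $\nu$, finite on bounded sets, with
$\nu P=\nu$. It is unique up to a constant factor.\\[3pt]
{\rm(b)} The transformation $T$ is conservative and ergodic with respect to
$\Prob_\nu\,$.\\[3pt]
{\rm(c)} For every $x\in\Xx$, almost surely
$$
\lim_{n\to\infty}\frac{\sum_{k<n}\varphi(X_k^x)}{\sum_{k<n}\psi(X_k^x)}
=\frac{\nu(\varphi)}{\nu(\psi)}\quad
\text{for all }\varphi,\psi\in\Cb\text{ with }\nu(\psi)>0\,,
$$
and each open set that meets $\supp(\nu)$ is visited infinitely often.
\end{thm}

\begin{proof}
(a) Existence is contained in Proposition \ref{pro:exist}, and uniqueness in
Proposition \ref{pro:trans} and Corollary \ref{cor:cons}. Normalize $\nu$ by
$\nu(\chi)=1$.

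(b) We know that $T$ is conservative. By Lemma \ref{lem:inv}, an invariant set has
the form $E\times\Omega$, up to a null set. Then $(\uno_E\,\nu)P=\uno_E\,\nu$. By
(a), $E$ or its complement is null.

(c) By Proposition \ref{pro:exist} and (a), almost surely $\nu_n^x\to\nu$. Since
$\sum_k\chi(X_k^x)=\infty$, both statements follow.
\end{proof}

Although local contractivity may fail, it always holds in a statistical sense.
For certain piecewise affine mappings of an interval, behaviour of this kind was
found by {\sc Homburg and Kalle~\cite{HoKa}}.

\begin{cor}\label{cor:sync}
Let $x,y\in\Xx$, $r\ge r_0+1$ and $\ep>0$. Almost surely, there are infinitely many
$n$ such that both $X_n^x$ and $X_n^y$ lie in $\Bb(r)$. Among these, the times with
$d(X_n^x\,,X_n^y)>\ep$ have density $0$.
\end{cor}

\begin{proof}
The pair $(X_n^x\,,X_n^y)$ is an SDS on $\Xx\times\Xx$ with the maximum metric. It
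satisfies \eqref{eq:lip} with the same $A_n$ and $B_n\,$. The image of $\nu$ on the
diagonal is invariant, so it is the limit of the normalized occupation measures
of the pair. Test against a non-negative function in $\Cb$ that vanishes on the
diagonal and equals $1$ on the pairs in $\Bb(r)^2$ at distance greater than $\ep$.
\end{proof}

Next we describe how often the system returns. Let $S_n^*=-\min_{k\le n}S_k\,$.

\begin{thm}\label{thm:kappa}
Under the assumptions of Theorem \ref{thm:main}, the limit
$$
\kappa=\lim_{r\to\infty}\frac{\nu\bigl(\Bb(r)\bigr)}{\log r}
=\frac2{\sigma^2}\int_\Xx\Ex\Bigl(\log\frac{1+|F_1(x)|}{A_1(1+|x|)}\Bigr)\,\nu(dx)
$$
exists in $[0,\infty)$. If $\varphi\in\Cb$ and $\nu(\varphi)>0$, then for
$\nu$-almost every $x$,
\begin{equation}\label{eq:occ}
\lim_{n\to\infty}\frac{S_n^*}{\sum_{k<n}\varphi(X_k^x)}
=\frac{\sigma^2\kappa}{2\,\nu(\varphi)}\quad\text{almost surely.}
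\end{equation}
{\rm(a)} If $\kappa>0$, the SDS is locally contractive. For every $x$,
\eqref{eq:occ} holds, and $n^{-1/2}\sum_{k<n}\varphi(X_k^x)$ converges in law to
$\frac{2\nu(\varphi)}{\sigma\kappa}\,|\mathcal N|$, where $\mathcal N$ is standard
normal.\\[3pt]
{\rm(b)} If $\kappa=0$, the extension $\wh T$ is conservative and ergodic with
respect to $\wh\nu\otimes\Prob$. For $\nu$-almost every $x$,
$n^{-1/2}\sum_{k<n}\varphi(X_k^x)\to\infty$ in probability.
\end{thm}

\begin{proof}
The formula for $\kappa$ is Proposition \ref{pro:growth}. We claim that almost
surely
\begin{equation}\label{eq:max}
\max_{k\le n}\bigl(z(X_k^x)-S_k\bigr)\sim S_n^*\,.
\end{equation}
The left hand side is at least $S_n^*\,$, since $z\ge0$. For the converse, let
$y=|x|$ and $\lb(j-1)\le n<\lb(j)$, so that $S_n^*=-S_{\lb(j-1)}\,$. The sequence
$e^{-S_k}Y_k^y$ is non-decreasing. Hence for $k\le n$,
$$
z(X_k^x)-S_k\le\log\bigl(1+Y_{\lb(j)}^y\bigr)-S_{\lb(j)}
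\le\log\Bigl(1+y+\sum_{i\le j}\bar B_i\Bigr)-S_{\lb(j)}\,.
$$
By Lemma \ref{lem:ladder}(a), the last logarithm is $o(j)$, while $-S_{\lb(j)}/j$
has a finite, positive limit. This proves \eqref{eq:max}.

By ergodicity, the limit in \eqref{eq:Gamma} is $\gamma(\nu)/\nu(K)$. The
denominator there increases to infinity, so that the numerator may be replaced by
its running maximum, and then by $S_n^*\,$. One more application of (A4) replaces
$\uno_K$ by $\varphi$ and gives \eqref{eq:occ}.

By Proposition \ref{pro:altern}, $\kappa>0$ is the transient case. Here
Proposition \ref{pro:trans} and Theorem \ref{thm:main}(c) extend \eqref{eq:occ} to
every $x$. If $\kappa=0$, Corollary \ref{cor:cons} applies. The remaining
statements hold because $S_n^*/\sqrt n$ converges in law to $\sigma|\mathcal N|$.
\end{proof}

When the bound $A_1$ is attained at infinity, the sign of $\kappa$ is easy to decide.

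\begin{cor}\label{cor:linear}
Assume in addition that $|F_1(x)|\ge A_1|x|-B_1$ for all $x$. Then $\kappa=0$ if and
only if there is a non-empty bounded set $E$ with $F_1(E)\subset E$ almost surely.
If there is no such set, the SDS is locally contractive.
\end{cor}

\begin{proof}
If $E$ exists, Theorem \ref{thm:main}(c) with $x\in E$ shows that $\supp(\nu)$ is
bounded, and $\kappa=0$. Conversely, let $\kappa=0$. Since $F_1$ maps $\supp(\nu)$
into itself almost surely, it is enough to show that this set is bounded.

Let $G=2(1+B_1/A_1)$ and $z=z(x)$. Our hypothesis gives
$$
1+|F_1(x)|\ge\max\bigl\{1\,,\;A_1e^z(1-Ge^{-z}/2)\bigr\}\,.
$$
Hence $\Ex\,D^-(x,\cdot)\le\wt p(z)$, where
$$
\wt p(z)=\Ex\Bigl(1\wedge Ge^{-z}+\log^+(A_1G)\,\uno_{[e^z<G]}\Bigr)\,.
$$
This function is decreasing, and integrable on $[0,\infty)$ by \eqref{eq:crit}.

We use the notation of the proof of Proposition \ref{pro:growth}. Let $s=j\de<t$
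and $g=f_s-f_t\,$. On $\{z<s\}$ the function $g$ takes its minimal value, so that
$Pg-g\ge0$ there. By \eqref{eq:flux}, we have everywhere
$Pg-g\ge q(s-z)-q(t-z)-\wt p(z)$. As $\int(Pg-g)\,d\nu=0$, it follows that
$$
c\,v_j\le I(t)+\sum_{i\ge j}\wt p(i\de)\,v_i\,.
$$
Now $I(t)\to\gamma(\nu)=0$. For large $j$ we obtain
$\sup_{i\ge j}v_i\le\frac12\sup_{i\ge j}v_i\,$. By \eqref{eq:shells}, this supremum
is $0$.
\end{proof}

The corollary applies to the reflected affine recursion $F_n(x)=|A_nx-B_n|$ on
$[0,\infty)$, and to random similarities of a separable Banach space. The criterion
of \cite[Thm.~1.2]{BrBu} requires $F_n(x)\ge A_nx$ on the half-line, and covers
neither of them.

\section{Sharpness of the moment condition}\label{sect:sharp}

The condition $\sigma^2>0$ cannot be dropped, as the identity mapping shows. It is
also known that the affine recursion can be transient when $\log^+B_1$ has a
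heavier tail than we allow \cite{AlIk}. One might still hope that, as in the locally
contractive theory, moments serve only to bring the process back to a compact
set. This is not so.

\begin{thm}\label{thm:sharp}
For every $\ep\in(0,1)$ there is an SDS on a proper metric space that satisfies
\eqref{eq:lip} with
$$
\Prob[A_1=2]=\Prob[A_1=1/2]=1/2\AND\Ex\bigl((\log^+B_1)^{2-\ep}\bigr)<\infty\,,
$$
visits a fixed compact set infinitely often almost surely from every starting
point, and has two mutually singular invariant Radon measures.
\end{thm}

We first describe the system. Choose $\beta\in(2-\ep\,,2)$ and $\alpha$ with
$$
\max\{1/2\,,\,\beta-1\}<\alpha<\beta/2\,.
$$
Let $V_n=\eta_1+\dots+\eta_n$ be simple random walk on the integers. Independently,
let $b_n$ be i.i.d.\ non-negative integers with $\Prob[b_n\ge k]=k^{-\beta}/2$ for
$k\ge1$. Set $c_n=\lceil b_n^\alpha\rceil$, so that $\Ex(c_1^2)<\infty$.

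Let $\Mm$ be the set of finite subsets of $\N^2$, with the metric
$$
d(M,M')=\max\bigl\{2^i(i+j):(i,j)\in M\triangle M'\bigr\}\,,\quad M\ne M'.
$$
Its balls are finite. Our space is $\Xx=\Mm\times[-1,1]$ with the maximum metric and
$o=(\emptyset,0)$. The mapping $F_n$ acts on the two coordinates separately. In the
first, it replaces each pair $(i,j)$ by $(i+\eta_n\,,j-\eta_n)$, deletes the pairs
with a zero entry, and then adds the pair $(b_n,c_n)$ if $b_n\ge1$. In the second,
it sends $y$ to the point of $[-1,1]$ nearest to $2^{\eta_n}y$. Since $i+j$ is
preserved, \eqref{eq:lip} holds with
$$
A_n=2^{\eta_n}\AND B_n=2^{b_n}(b_n+c_n)\,,
$$
and $B_1$ has the required moment.

Let $M_n$ be the first coordinate at time $n$ when $M_0=\emptyset$. A pair is
created at time $k$ and survives until time $n\ge k$ if and only if
\begin{equation}\label{eq:alive}
V_k-b_k<V_l<V_k+c_k\quad\text{for }k\le l\le n\,.
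\end{equation}
From any other initial set, the first coordinate contains $M_n\,$, and almost surely
equals $M_n$ for large $n$. Let $\tau_t$ be the time when $(V_n)$ first reaches the
integer $t\ge0$.

\begin{lem}\label{lem:posrec}
The state $\emptyset$ is positive recurrent for the Markov chain
$(M_{\tau_t})_{t\ge0}\,$.
\end{lem}

\begin{proof}
Let $H(u)=\Prob[c_1>u]$, which is at most $1/2$ for $u\ge0$. By \eqref{eq:alive},
$$
\Prob\bigl[M_{\tau_t}=\emptyset\mid(V_n)\bigr]\ge
\prod_{k=1}^{\tau_t}\bigl(1-H(t-V_k)\bigr)
\ge\exp\Bigl(-2\sum_{k=1}^{\tau_t}H(t-V_k)\Bigr)\,.
$$
The mean number of visits to $t-u$ up to time $\tau_t$ is at most $2u+1$, and
$\sum_{u\ge0}(2u+1)H(u)=\Ex(c_1^2)$. By Jensen's inequality,
$\Prob[M_{\tau_t}=\emptyset]\ge\exp\bigl(-2\,\Ex(c_1^2)\bigr)$ for all $t$.
\end{proof}

\begin{lem}\label{lem:finite}
$\displaystyle\Sigma=\sum_{n\ge0}\Prob[\tau_1>n\,,\;M_n=\emptyset]<\infty$.
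\end{lem}

\begin{proof}
We reverse time. Let $(w_k)_{k\ge0}$ be a simple random walk from $0$ with running
maximum $w_k^*\,$. Let $(b_k',c_k')_{k\ge0}$ be independent copies of $(b_1,c_1)$,
independent of the walk. Define the stopping time
$$
\zeta=\inf\{k\ge0:w_k-b_k'<w_l<w_k+c_k'\;\text{ for all }l\le k\}\le\infty\,.
$$
For fixed $n$, we may identify $w_k$ with $V_{n-k}-V_n$ and $b_k'$ with $b_{n-k}\,$.
Then \eqref{eq:alive} shows that
$\Sigma=\sum_n\Prob[w_n=w_n^*\,,\;\zeta\ge n]$. Given the $n$-th of these events,
with probability $1/4$ we have $b_n'=0$ and $w_{n+1}=w_n+1$. In that case
$\zeta>n$ and the maximum increases. Therefore $\Sigma\le4\,\Ex(w_\zeta^*)$.

For $R\in\N$ let $\rho_R=\inf\{k:|w_k|=R\}$ and
$h(R)=\Ex(w^*_{\zeta\wedge\rho_R})$. We have to show that the increasing function
$h$ is bounded. By optional stopping, $w_{\zeta\wedge\rho_R}$ is centered, so that
\begin{equation}\label{eq:exit}
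R\;\Prob[\rho_R\le\zeta]\le\Ex|w_{\zeta\wedge\rho_R}|\le2\,h(R)\,.
\end{equation}

Let $R$ be large and $L=\lfloor R^\alpha\rfloor$. For $i\ge1$, let $t_i$ be the first
time when the walk reaches $w^*_{\rho_R}+iL$. Let $E_i$ be the event that
$|w_k-w_{t_i}|<L$ for all $k$ with $t_i<k\le t_i+L^2/2$, and that $b_k'\ge4R$ for at
least one of those $k$. It is independent of the past up to $t_i\,$, and determined
by time $t_{i+1}\,$. By Kolmogorov's inequality and $2\alpha<\beta$, its probability
is at least a positive constant times $R^{2\alpha-\beta}$.

Suppose that $E_i$ occurs, and take $k$ in that range with $b_k'\ge4R$. If
$k<\rho_{2R}\,$, then for all $l\le k$,
$$
w_k-w_l<4R\le b_k'\AND w_l-w_k<2L\le(4R)^\alpha\le c_k'\,,
$$
so that $\zeta\le k$. In any case, $\zeta\wedge\rho_{2R}<t_{i+1}$ on $E_i\,$. Given
$\rho_R\le\zeta$, the expected increase of $w^*$ between the times $\rho_R$ and
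$\zeta\wedge\rho_{2R}$ is therefore $O(L\,R^{\beta-2\alpha})=O(R^{\beta-\alpha})$.
With \eqref{eq:exit}, we get for some constant $C$ that
$$
h(2R)\le h(R)\bigl(1+C\,R^{\beta-\alpha-1}\bigr)\,.
$$
The exponent is negative, and so $h$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemma \ref{lem:posrec}, the compact set $K_0=\{\emptyset\}\times[-1,1]$ is almost
surely visited infinitely often from every starting point. Also, $(M_{\tau_t})$ has
a stationary distribution $\pi$. Start the SDS with law $\pi\otimes\de_1\,$. The
second coordinate is $2^{V_n}$ for $n<\tau_1\,$, and it is $1$ at time $\tau_1\,$.
Thus $X_{\tau_1}$ has the same law as $X_0\,$, and
$$
\nu^+=\Ex\Bigl(\sum_{n<\tau_1}\de_{X_n}\Bigr)
$$
satisfies $\nu^+P=\nu^+$. By Lemma \ref{lem:finite}, $\nu^+(K_0)\le\Sigma<\infty$.
Each $M\in\Mm$ is emptied by some number $k$ of steps with $\eta_n=-1$ and $b_n=0$.
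Invariance then gives $\nu^+(\{M\}\times[-1,1])\le4^k\,\Sigma$. So $\nu^+$ is an
invariant Radon measure, carried by $\{y>0\}$. Its image under $y\mapsto-y$ is
another one, carried by $\{y<0\}$.
\end{proof}

We do not know how far the moment condition on $\log A_1$ alone can be relaxed when
$B_1$ is bounded.

\section{Appendix: martingales and conservative transformations}

Here are the standard results used above.

\smallskip\noindent
(A1) Let $(\Gg_i)$ be a filtration, $k\in\N$, and let the random variables $V_i$ be
uniformly bounded and $\Gg_{i+k}$-measurable. Then almost surely
$\sum_{i<N}\bigl(V_i-\Ex(V_i\mid\Gg_i)\bigr)=o(N)$. This is the strong law for bounded
martingale differences, applied in each residue class modulo $k$.

\smallskip\noindent
(A2) Let $V_n\ge0$ be uniformly bounded and $\Ff_n$-measurable. Almost surely,
$\sum_{k\le n}V_k$ and $\sum_{k\le n}\Ex(V_k\mid\Ff_{k-1})$ are either both bounded,
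or their quotient tends to $1$. See {\sc Neveu~\cite[\S VII-2]{Ne}}.

\smallskip\noindent
(A3) Suppose that for each $r$, the restrictions to $\Bb(r)$ of a sequence of
measures on $\Xx$ are tight and have bounded masses. Then a subsequence converges
to a measure that is finite on bounded sets. See
{\sc Daley and Vere-Jones~\cite[\S A2.6]{DaVe}}.

\smallskip\noindent
(A4) Let $T$ preserve a $\sigma$-finite measure, and let $g\ge0$ be integrable with
$\sum_ng\circ T^n=\infty$ almost everywhere. Then $T$ is conservative. For each
integrable $f$, Hopf's theorem says that
$\sum_{k<n}f\circ T^k\big/\sum_{k<n}g\circ T^k$ converges almost everywhere to an
invariant function $R$ with $\int Rg=\int f$. The first return map to a set of finite
measure preserves the restriction of the measure to that set. See
{\sc Aaronson~\cite[\S\S1.1, 1.5, 2.2]{Aa}}.

\smallskip

The last fact is also well known. We state it for $T$; it holds for $\wh T$ with the
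same proof.

\begin{lem}\label{lem:inv}
Let $T$ be conservative, let $R$ be bounded with $R\circ T=R$ almost everywhere, and
set $u(x)=\Ex\,R(x,\cdot)$. Then $R(x,\omega)=u(x)$ almost everywhere.
\end{lem}

\begin{proof}
For almost every $x$, invariance gives
$u(X_n^x)=\Ex\bigl(R(x,\cdot)\mid\Ff_n\bigr)$, which converges almost surely to
$R(x,\cdot)$. By Poincar\'e's recurrence theorem,
$\liminf_n|u(X_n^x)-u(x)|=0$ almost everywhere.
\end{proof}

\end{document}
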